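\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand\head[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}

\title{Instability of Multiclass Queueing Networks\\ with Any Number of Stations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the fluid model of a multiclass queueing network tells exactly when some non-idling policy makes the network unstable.
Gamarnik and Hasenbein proved this for two stations in 2005 and left larger networks open.
We prove it for any number of stations and Markovian routing, provided that service times are unbounded and all times have bounded mean residual life (this covers exponential and phase-type networks).
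If one fluid solution leaves the empty state, then some non-preemptive, non-idling policy makes the number of jobs grow linearly, almost surely and from every initial state.
We obtain this by showing that every fluid solution can be followed by the stochastic network.
The proof adapts scaling and rearrangement arguments developed for rational relaxations of vector addition systems, and combines them with an induction on the set of stations that idle.
\end{abstract}

\section{Introduction}
Multiclass queueing networks model factories and communication systems in which several kinds of jobs compete for the same servers. Such a network can be unstable even though every server has spare capacity and no server idles while a job is waiting for it~\cite{LK91,RS92}. The main tool for excluding this is the \emph{fluid model}, in which jobs are infinitely divisible and random times are replaced by their means. If every fluid solution that starts empty stays empty, then the network is rate stable under every non-idling policy~\cite{Chen95}. We consider the \emph{converse problem}: if some fluid solution leaves the empty state, \emph{is there a non-idling policy that makes the network unstable}? The answer is positive for two stations~\cite{GH05}. To our knowledge it has remained open for three or more, even with Poisson arrivals and exponential service times.

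\paragraph{System model:}
We work with open networks of single-server stations, with renewal arrivals, independent service times and Markovian routing. Interarrival and service times have bounded mean residual life, and service times have unbounded support. The policies we construct do not preempt, do not idle, and do not see the future.

\paragraph{Our Techniques and Results:}
We solve the converse problem for all such networks (Theorem~\ref{thm:main}). Either every non-idling policy is rate stable, or some non-idling policy makes the number of jobs grow linearly with probability one. The fluid model determines which, so the answer depends only on the rates and the routing matrix. Behind this is a stronger fact: every fluid solution is the scaling limit of the network under suitable non-idling policies (Theorem~\ref{thm:track}).

Our starting point is the analysis of parameterized timed networks by Aminof, Rubin, Spegni and Zuleger~\cite{ARSZ15,ARSZ25}. They relax a vector addition system by allowing rational multiples of its steps, and then return to the discrete system. The return is possible because runs can be scaled and composed, because states can be loaded with many processes, and because a path that is known only through its totals can be cut into small pieces and rearranged into a legal one. A fluid model is a relaxation of the same kind, and we use the same operations. Scaling absorbs the errors of one stage before the next begins. Rearrangement replaces a stretch of a fluid solution, however irregular, by a straight line with the same totals.

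The obstacle is the non-idling rule. It is a test for emptiness, and a straight line need not respect it. We therefore ask the network only to stay \emph{above} the fluid solution, and we let fluid solutions throw fluid away. Rearrangement then works on every stretch at whose end the stations that idle are empty. What remains are the moments at which fluid appears at these stations out of nothing, possibly through infinitely many switches. There we load one of the stations: a long service time creates a few waiting jobs, and scaled-down copies of the same fluid solution double their number repeatedly. A loaded station can be kept from idling for a while, which gives an induction on the number of stations that idle.

\paragraph{Related Work.}
Stability of the fluid model implies stability of the network~\cite{RS92,Dai95,Chen95}. For a \emph{fixed} policy the converse is false~\cite{Bra99}, and stability can depend on the distributions and not just on their means~\cite{DHV04}. The partial converses in~\cite{Meyn95,Dai96,PR00} need divergence of all fluid solutions or limits, or of a whole family of them, rather than of a single one. For the class of all non-idling policies, two-station fluid models are well understood~\cite{BGT96,DV00}, while three-station models already behave differently~\cite{DHV99}.

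The closest work is that of Gamarnik and Hasenbein~\cite{GH05}. They prove the converse for networks with deterministic routes and a \emph{finite decomposition property}: roughly, fluid solutions can be replaced by ones with finitely many pieces, on each of which every station stays empty or stays nonempty. They establish this property for two stations. We need no such property. We do borrow two of their devices: serving extra fluid with spare capacity only, and growing the queue in stages whose failure probabilities are summable. Unlike them, we assume unbounded service times. Lemma~\ref{lem:example} shows that our theorems are false without this assumption. We do not decide whether their weaker conclusion, instability from large initial states, holds for all networks with bounded service times. Finally, policies that follow a fluid trajectory are well known in scheduling~\cite{Mag00,BS02}, and the rule in Lemma~\ref{lem:line} is of this kind.

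\section{Definitions and Preliminaries}\label{sec:defs}

Inequalities between vectors are componentwise. We write $\one$ for the all-ones vector, $e_k$ for a unit vector, $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the sum norm.

\head{Queueing Networks}
A network has \emph{classes} $1,\dots,K$, partitioned into \emph{stations}. Each station $\sigma$ has one server, and we write $k\in\sigma$ if class $k$ is served there. Jobs of class $k$ arrive from outside as a renewal process of rate $\alpha_k$ (there are none if $\alpha_k=0$). Their service times are i.i.d.\ with mean $1/\mu_k$. After service, a job of class $k$ becomes a job of class $l$ with probability $P_{kl}$, and leaves with the remaining probability. The matrix $P$ has spectral radius less than $1$. All times are positive, and all these random sequences are independent. Put
\[ R=(I-P^{\top})\,\mathrm{diag}(\mu), \]
and note that $R^{-1}$ has nonnegative entries. Throughout, except in Lemma~\ref{lem:example}, we assume:
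\begin{itemize}
\item[(A)] There is a constant $c$ such that every interarrival or service time $X$ satisfies $\mathbb E[X-z\mid X>z]\le c$ for all $z\ge0$ with $\Pr[X>z]>0$.
\item[(B)] Every service time distribution has unbounded support.
\end{itemize}

\head{Policies and States}
Whenever a server is free and its station is nonempty, a \emph{policy} chooses a nonempty class of that station, using only the past. The first job of that class is then served to completion. Thus all our policies are non-idling and non-preemptive.

A \emph{state} consists of the queue lengths, the time since the last arrival in each arrival stream, and the class and elapsed service time of each job in service. Given the past up to a stopping time, the future is that of the network started in the current state. We may therefore run policies one after another, restarting the time at $0$ for each.

Let $Q_k(t)$ be the number of jobs of class $k$ at time $t$, including one in service, and let $T_k(t)$ be the time spent on class $k$ during $[0,t]$. Let $A_k(t)$ count the external arrivals, let $S_k(t)$ count the completions produced by $t$ units of service to class $k$, and let $\Phi_{lk}(j)$ count how many of the first $j$ completed jobs of class $l$ move to class $k$. Then
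\begin{equation}\label{eq:dyn}
Q_k(t)=Q_k(0)+A_k(t)+\sum_l\Phi_{lk}\big(S_l(T_l(t))\big)-S_k(T_k(t)).
\end{equation}
A policy is \emph{rate stable} if $Q(t)/t\to0$ almost surely, from every initial state.

\head{The Fluid Model}
A \emph{fluid solution} on $[a,b]$ is a pair of Lipschitz functions $x,y:[a,b]\to\Rp^K$, with $y$ nondecreasing, such that for almost every $t$ and every station $\sigma$,
\begin{align}
&\dot x(t)=\alpha-R\,\dot y(t),\label{eq:flow}\\
&\sum_{k\in\sigma}\dot y_k(t)\le1,\quad\text{with equality if }\sum_{k\in\sigma}x_k(t)>0.\label{eq:idle}
\end{align}
Here $x$ stands for the queue lengths and $y$ for the service given. The fluid model is \emph{globally weakly stable} if every fluid solution with $x(a)=0$ has $x\equiv0$.

\head{Useful lemmas}
Events that depend on a real \emph{scale} $n>0$ hold \emph{with overwhelming probability} (w.o.p.) if for every $j$ they fail with probability $O(n^{-j})$, uniformly over the initial states under consideration. The first lemma is a quantitative law of large numbers.

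\begin{lemma}\label{lem:noise}
There is a constant $C_0$ such that for all $\tau,\delta>0$ the following hold w.o.p., simultaneously for all policies.
\begin{itemize}
\item[(a)] $\|Q(t)-Q(0)-\alpha t+RT(t)\|\le\delta n$ for all $t\le n\tau$.
\item[(b)] No $S_k$, and no $A_k$ with $\alpha_k>0$, is constant on a subinterval of $[0,n(\tau+\delta)]$ of length $\delta n$. In particular, no service occupies more than $\delta n$ time units of $[0,n\tau]$.
\item[(c)] $\|Q(t)-Q(t')\|\le C_0|t-t'|+2\delta n$ for all $t,t'\le n\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
By (A) and Markov's inequality, $\Pr[X>z+2c\mid X>z]\le1/2$. Iterating shows that all times, including the residual times of the initial state, have uniform exponential tails. Chernoff's bound and a union bound now give, for any fixed $\tau',\delta'>0$, that w.o.p.\ each of $|A_k(t)-\alpha_kt|$, $|S_k(t)-\mu_kt|$ and $|\Phi_{lk}(j)-P_{lk}j|$ is at most $\delta'n$ for all $t,j\le\tau'n$. For $\tau'$ large and $\delta'$ small this gives (b). It also gives (a), by \eqref{eq:dyn} and $T_k(t)\le t$. Item (c) follows from (a), since each $T_k$ is $1$-Lipschitz.
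\end{proof}

The second lemma is the known direction of our main theorem. We recall its short proof.

\begin{lemma}[\cite{Chen95}]\label{lem:easy}
If the fluid model is globally weakly stable, then every policy is rate stable.
\end{lemma}
\begin{proof}
Fix a sample path on which $A$, $S$ and $\Phi$ obey the strong law of large numbers, and let $n_i\to\infty$. The functions $T(n_it)/n_i$ are uniformly Lipschitz, so along a subsequence they converge uniformly on $[0,1]$ to some $y$. By \eqref{eq:dyn}, $Q(n_it)/n_i$ converges uniformly to $x(t)=\alpha t-Ry(t)\ge0$. If a station holds fluid at time $t$, then for large $i$ it is nonempty on a neighborhood of $t$ in the rescaled time, so \eqref{eq:idle} holds. Thus $(x,y)$ is a fluid solution with $x(0)=0$, and $x(1)=0$.
\end{proof}

\section{The Straight-Line Rearrangement of a Plan}\label{sec:line}

In this section we define what it means for the network to keep up with a fluid trajectory, and we show that it can do so along straight lines. A \emph{plan} is defined like a fluid solution, except that \eqref{eq:flow} is weakened to
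\begin{equation}\label{eq:plan}
\dot x(t)\le\alpha-R\,\dot y(t).
\end{equation}
So a plan may discard fluid. Every fluid solution is a plan, and so is the restriction of a plan to a subinterval.

A \emph{task} is a tuple $(q,\tau,v,q')$ with $q,v,q'\in\Rp^K$ and $\tau\ge0$. It asks to get from $q$ to $q'$ in time $\tau$ while giving service $v$. The task is \emph{realizable} if for every \emph{accuracy} $\eps\in(0,1)$ and every scale $n$ there are a policy and a stopping time $\zeta\le n(\tau+\eps)$ such that, from the initial states with $Q(0)\ge nq$, w.o.p.
\begin{equation}\label{eq:real}
\zeta\ge n(\tau-\eps),\qquad T(\zeta)\ge n(v-\eps\one),\qquad Q(\zeta)\ge(1-\eps)\,nq'.
\end{equation}
No upper bound is placed on $Q(0)$. A plan on $[a,b]$ is \emph{realizable} if the task $(x(a),\,b-a,\,y(b)-y(a),\,x(b))$ is.

The next lemma is where scaling is used. A small relative loss in the first task is paid for by running the second at a slightly smaller scale, so no continuity in the initial state is needed.

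\begin{lemma}\label{lem:compose}
A realizable task stays realizable if $q$ is increased, or if $v$ or $q'$ is decreased. If $(q,\tau,v,q')$ and $(q',\tau',v',q'')$ are realizable, then so is $(q,\tau+\tau',v+v',q'')$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, realize the first task at scale $n$ and then the second at scale $(1-\eps)n$, both with accuracy $\eps$. The initial condition of the second holds w.o.p.\ by \eqref{eq:real}. The combination has accuracy $(2+\tau'+\|v'\|)\eps$, and $\eps$ is arbitrary.
\end{proof}

The following lemma turns a description by totals into a policy. The policy cuts the prescribed service into single jobs and interleaves them evenly.

\begin{lemma}\label{lem:line}
Let $q,q',u\in\Rp^K$ and $\tau>0$ satisfy $q'\le q+\tau(\alpha-Ru)$. Suppose that every station $\sigma$ has $\sum_{k\in\sigma}u_k\le1$, and that equality holds unless $q'$ vanishes on $\sigma$. Then $(q,\tau,\tau u,q')$ is realizable.
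\end{lemma}
\begin{proof}
Let $w=(I-P^\top)^{-1}\one$, so that $w\ge\one$ and $P^\top w=w-\one$. Put $\omega_k=w_k/\mu_k$. The \emph{deficit} of class $k$ is $d_k(t)=u_kt-T_k(t)$, and its \emph{lag} is $z_k(t)=d_k(t)/\omega_k$. The policy always chooses a nonempty class of largest lag, and $\zeta=n\tau$.

Fix $\delta>0$, put $g=\delta n$, and assume (a) and (b) of Lemma~\ref{lem:noise}. For $t\le n\tau$ we have
\begin{equation}\label{eq:lower}
Q(t)\ \ge\ \big[nq+t(\alpha-Ru)\big]+R\,d(t)-g\one .
\end{equation}
The bracket is nonnegative at $t=0$ and at $t=n\tau$, and hence in between. Define
\[
H=Kg\,\omega_{\max}/\omega_{\min},\qquad h=g+(H+g)/\omega_{\min},\qquad \ell=g+h\,w_{\max}.
\]
These are constant multiples of $g$. Call class $k$ \emph{late} if $z_k>\ell$.

We claim that all lags stay below $\ell+h$ on $[0,n\tau]$. They start at $0$ and are continuous. Consider an initial interval on which all of them are at most $\ell+h$. On it, every late class $k$ is nonempty, because \eqref{eq:lower} gives
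\[
Q_k\ \ge\ w_kz_k-\sum_lP_{lk}w_lz_l-g\ >\ w_k\ell-(w_k-1)(\ell+h)-g\ >\ 0 .
\]
Fix a station $\sigma$ and let $\Psi=\sum_{k\in\sigma}\omega_k\max(z_k-\ell,0)$. Then $\Psi(0)=0$, and $\Psi$ grows at rate at most $\sum_{k\in\sigma}u_k\le1$. While the server idles no class of $\sigma$ is late, so $\Psi=0$. During a service that starts with $\Psi\le H$, or that is in progress at time $0$, we have $\Psi\le H+g$.

Now suppose that a service starts with $\Psi>H$. Then some class of $\sigma$ has lag greater than $\ell+g/\omega_{\min}$. That class is nonempty, so the chosen class has at least this lag, and it stays late throughout the service. During the service, therefore, $\dot\Psi\le\sum_{k\in\sigma}u_k-1\le0$ almost everywhere. By induction over the successive services, $\Psi\le H+g$ on the whole interval. Hence all lags are at most $\ell+h-g$ there, and the claim follows by continuity.

Thus $d(n\tau)\le Cg\one$ for a constant $C$ that depends only on the network. This gives $T(n\tau)\ge n\tau u-Cg\one$. If $q'_k>0$, then the station $\sigma$ of $k$ has $\sum_{l\in\sigma}u_l=1$. So $\sum_{l\in\sigma}d_l\ge0$, and $d_k\ge-KCg$. By \eqref{eq:lower},
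\[
Q_k(n\tau)\ \ge\ nq'_k+\mu_kd_k-\sum_lP_{lk}\mu_ld_l-g\ \ge\ nq'_k-C'g
\]
for another such constant $C'$. If $q'_k=0$ there is nothing to prove. Choosing $\delta$ small yields \eqref{eq:real}.
\end{proof}

\section{Solving the Converse Problem}\label{sec:converse}

We first give an example that shows what straight lines miss. Its fluid solution leaves the empty state through infinitely many switches, and a network without randomness cannot start this process. The example is the network of Lu and Kumar~\cite{LK91} with one added station.

\begin{lemma}\label{lem:example}
There is a network with constant interarrival and service times whose fluid model is not globally weakly stable, but in which no job ever waits if the network starts empty.
\end{lemma}
\begin{proof}
One job arrives per time unit. It passes through classes $1,\dots,5$, which are served at stations $1,2,2,3,1$ in times $0.1,\,0.6,\,0.1,\,0.4,\,0.6$. Counting from its arrival, a job that does not wait uses station~1 during $[0,0.1)$ and $[1.2,1.8)$, station~2 during $[0.1,0.8)$, and station~3 during $[0.8,1.2)$. Modulo $1$ there is no overlap at any station, so no job waits.

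In the fluid model, start with an amount $s$ in class~1 and give priority to classes $2$ and $5$. Class~2 keeps station~2 busy for time $1.5s$, after which all fluid, $2.5s$ in total, is in class~3. Next, class~5 keeps station~1 busy for time $1.5s$, after which all fluid, $1.5s$ in total, is in class~1. The cycles with $s=(3/2)^{-j}$ for $j=\dots,2,1,0$ have finite total length. Their concatenation is a nonzero fluid solution that starts at $0$.
\end{proof}

Under (A) and (B) this cannot happen: in Section~\ref{sec:realize} (Theorem~\ref{thm:realize}) we prove that every plan is realizable. We first derive the consequences.

\begin{theorem}\label{thm:track}
Let $(x,y)$ be a fluid solution on $[0,\tau]$ with $y(0)=0$, and let $\eps>0$. For every scale $n$ there is a policy with the following properties.
\begin{itemize}
\item[(i)] From the states with $Q(0)\ge nx(0)$, w.o.p.\ $Q(nt)\ge n(x(t)-\eps\one)$ and $T(nt)\ge n(y(t)-\eps\one)$ for all $t\le\tau$.
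\item[(ii)] From the states with $Q(0)=\lceil nx(0)\rceil$, w.o.p.\ $\|Q(nt)-nx(t)\|\le\eps n$ and $\|T(nt)-ny(t)\|\le\eps n$ for all $t\le\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $t_i=i\tau/r$ for $0\le i\le r$. By Theorem~\ref{thm:realize}, the restriction of $(x,y)$ to each $[t_i,t_{i+1}]$ is realizable. Realize these pieces in order, with accuracy $\eps'$ and at scales $(1-\eps')^in$, and continue arbitrarily afterwards. Let $\zeta_i$ be the time at which the first $i$ pieces are finished. As in Lemma~\ref{lem:compose}, w.o.p.\ for all $i$,
\[
|\zeta_i-nt_i|\le C\eps'n,\qquad Q(\zeta_i)\ge n\big(x(t_i)-C\eps'\one\big),\qquad T(\zeta_i)\ge n\big(y(t_i)-C\eps'\one\big),
\]
where $C$ depends only on the solution and on $r$. Every time $nt$ with $t\in[t_i,t_{i+1}]$ is within $n(\tau/r+C\eps')$ of $\zeta_i$. The functions $x$, $y$ and $T$ are Lipschitz, and $Q$ satisfies Lemma~\ref{lem:noise}(c). So (i) follows by choosing $r$ large, and then $\eps'$ and $\delta$ small.

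(ii) Put $D=ny(t)-T(nt)$. By (i), $D\le\eps n\one$. By \eqref{eq:flow} and Lemma~\ref{lem:noise}(a), w.o.p.
\[ Q(nt)-nx(t)=RD+O(\eps n)\quad\text{for all }t\le\tau. \]
The left side is at least $-\eps n\one$ by (i). Since $R^{-1}\ge0$, this gives $D\ge-O(\eps n)\one$. So both $D$ and $Q(nt)-nx(t)$ are $O(\eps n)$, with constants that depend only on the network. It remains to decrease $\eps$ by a constant factor.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For a network with any number of stations that satisfies (A) and (B), every policy is rate stable if and only if the fluid model is globally weakly stable. If the fluid model is not globally weakly stable, then there are a policy and a constant $\gamma>0$ such that, from every initial state,
\[ \liminf_{t\to\infty}\ |Q(t)|/t\ \ge\ \gamma\quad\text{almost surely.} \]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:easy}, it suffices to prove the last statement. Take a fluid solution that starts at $0$ and is nonzero at some later time. Restart it at its last zero before that time. We obtain a solution on some $[0,\tau]$ with $x(0)=y(0)=0$ and $x(t)\ne0$ for $t\in(0,\tau]$. Let $m=|x(\tau)|$. Choose $\eta\in(0,\tau)$ and $\delta>0$ with $K(C_0\eta+2\delta)\le m/8$. Let $b$ be the minimum of $|x|$ on $[\eta,\tau]$, so that $0<b\le m$, and put $\eps=b/(2K)$.

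The policy works in stages $j=0,1,2,\dots$. Stage $j$ lasts for time $2^j\tau$ and uses the policy of Theorem~\ref{thm:track} at scale $2^j$. Since $x(0)=0$, part (i) applies to every state. By the Borel--Cantelli lemma, almost surely all but finitely many stages satisfy both part (i) and Lemma~\ref{lem:noise}(c).

Suppose that stages $j-1$ and $j$ do. At the start of stage $j$ we have $|Q|\ge2^{j-1}m/2$. During the first $2^j\eta$ time units $|Q|$ falls by at most $2^jm/8$, so it stays at least $2^jm/8$. For the rest of the stage, $|Q|\ge2^jb/2$ by part (i). Hence $|Q|\ge2^jb/8$ throughout stage $j$, which ends before time $2^{j+1}\tau$. So $\gamma=b/(16\tau)$ works.
\end{proof}

The fluid model depends only on the stations, $\alpha$, $\mu$ and $P$. This gives the first corollary.

\begin{corollary}
Among networks that satisfy (A) and (B), whether all policies are rate stable depends on the interarrival and service distributions only through their means.
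\end{corollary}

Our policy remembers the past. In the Markovian case this memory is not needed to make the queue diverge.

\begin{corollary}
Suppose that all times are exponential and that the fluid model is not globally weakly stable. For every initial state there is a policy whose choices depend only on the current queue lengths and the classes in service, and under which $|Q(t)|\to\infty$ almost surely.
\end{corollary}
\begin{proof}
Observed at arrivals and service completions, the network is a countable Markov decision process. The policy of Theorem~\ref{thm:main} induces a randomized history-dependent strategy in it, because the holding times can be simulated with private randomness. This strategy almost surely visits every state only finitely often. Kiefer, Mayr, Shirmohammadi and Totzke~\cite{KMST21} show that whenever this objective has an optimal strategy in a countable Markov decision process, it has an optimal memoryless deterministic one. Finally, only finitely many states have $|Q|$ below a given bound.
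\end{proof}

\subsection{Realizing Plans}\label{sec:realize}

\begin{theorem}\label{thm:realize}
Every plan is realizable.
\end{theorem}

Let $E$ be a set of stations. A plan is an \emph{$E$-plan} if no station outside $E$ idles, that is, if $\sum_{k\in\sigma}\dot y_k=1$ almost everywhere for all $\sigma\notin E$. An \emph{$E$-class} is a class served at a station in $E$, and $x_E(t)$ denotes the total fluid in the $E$-classes.

We show by induction on $|E|$ that all $E$-plans are realizable. This proves the theorem, since $E$ may be the set of all stations. From now on we fix $E$ and assume that $E'$-plans are realizable for every proper subset $E'$ of $E$.

\head{Plans that Keep Fluid in $E$}
The induction hypothesis applies directly as long as $E$ holds fluid.

\begin{lemma}\label{lem:positive}
An $E$-plan on $[a,b]$ with $x_E>0$ on all of $[a,b]$ is realizable.
\end{lemma}
\begin{proof}
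Every $t\in[a,b]$ has a neighborhood on which one fixed station of $E$ holds fluid. By compactness, $[a,b]$ splits into finitely many closed intervals, on each of which some $\sigma\in E$ holds fluid throughout. By \eqref{eq:idle}, the restriction to such an interval is an $(E\setminus\{\sigma\})$-plan. Apply the induction hypothesis and Lemma~\ref{lem:compose}.
\end{proof}

\head{Plans that Emerge from Zero}
In the next three lemmas, $(x,y)$ is an $E$-plan on $[0,\tau]$, where $\tau>0$, such that
\begin{equation}\label{eq:emerge}
x_E(0)=0\qquad\text{and}\qquad x_E(t)>0\ \text{ for all }t\in(0,\tau].
\end{equation}
We write $q=x(0)$, $q'=x(\tau)$ and $v=y(\tau)-y(0)$. The first lemma says that such a plan becomes realizable once it is given a \emph{seed} in $E$, however small.

\begin{lemma}\label{lem:seeded}
For every $E$-class $k$ and every $\kappa>0$, the task $(q+\kappa e_k,\tau,v,q')$ is realizable.
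\end{lemma}
\begin{proof}
Let $\sigma$ be the station of $k$. Let $\iota(t)=t-\sum_{l\in\sigma}(y_l(t)-y_l(0))$ be its idle time, and put $\eta=\min(\tau,\kappa/\mu_k)$. On $[0,\eta]$ we spend the idle time of $\sigma$ on the seed, and discard what this service produces:
\[
\tilde y(t)=y(t)+\iota(t)e_k,\qquad \tilde x(t)=x(t)+\big(\kappa-\mu_k\iota(t)\big)e_k .
\]
We have $\tilde x\ge x\ge0$, because $\mu_k\iota(t)\le\mu_k\eta\le\kappa$. Inequality \eqref{eq:plan} is preserved, because $-\mu_ke_k\le-Re_k$. Station $\sigma$ no longer idles, and the fluid and service at all other stations are unchanged. So $(\tilde x,\tilde y)$ is an $(E\setminus\{\sigma\})$-plan, and it is realizable by the induction hypothesis.

By Lemma~\ref{lem:compose}, the task $(q+\kappa e_k,\,\eta,\,y(\eta)-y(0),\,x(\eta))$ is realizable. If $\eta<\tau$, compose it with the restriction of $(x,y)$ to $[\eta,\tau]$, which is realizable by \eqref{eq:emerge} and Lemma~\ref{lem:positive}.
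\end{proof}

\head{Creating a Seed}
A seed of any constant size appears with a probability that is bounded below. This is the only use of assumption (B).

\begin{lemma}\label{lem:ignite}
For every positive integer $L$ there are an $E$-class $k$, constants $\tau_0,p_0>0$ and a policy with the following property. From every state in which $Q_l(0)>L$ for all $l$ with $q_l>0$, we have $\Pr[Q_k(\tau_0)\ge L]\ge p_0$.
\end{lemma}
\begin{proof}
Call a class $l$ a \emph{source} if $\alpha_l>0$ or $q_l>0$. Let $U$ be the set of classes that cannot be reached from a source along edges $l\to l'$ with $P_{ll'}>0$. Summing \eqref{eq:plan} over $U$ shows that the total fluid in $U$ does not increase, so it stays $0$. Since $x_E(\tau)>0$, some $E$-class lies outside $U$. Let $k_0,\dots,k_r=k$ be a shortest path from a source to an $E$-class. Then $r<K$, and $k_0,\dots,k_{r-1}$ are served at stations outside $E$.

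Under our policy every server visits its classes cyclically and serves one job from each nonempty class. Put $N=L+1$ and $\tau_0=K^2Ng$, where $g$ is chosen below. Consider three events.
\begin{enumerate}
\item The first service of class $k$ that is not already in progress in the initial state is longer than $\tau_0$.
\item For each $i<r$, the first $N$ completed jobs of class $k_i$ move to class $k_{i+1}$.
\item No $S_l$ with $l\ne k$, and no $A_l$ with $\alpha_l>0$, is constant on a subinterval of $[0,\tau_0+g]$ of length $g$.
\end{enumerate}
These events are independent. By Lemma~\ref{lem:noise}(b), applied at scale $g$ with $\delta=1$, we can fix $g$ so large that the third has probability at least $1/2$ from every state. The probabilities of the first two do not depend on the state. They are positive by (B) and by the choice of the path.

Suppose that all three occur. Up to time $\tau_0$, a nonempty class at a station outside $E$ completes a job within time $(K+1)g$. By time $Ng$, class $k_0$ has received $N$ jobs, counting those present initially. Once a class $k_i$ with $i<r$ has received $N$ jobs, it stays nonempty until it has completed $N$ jobs. So at most $N(K+1)g$ time units later, $k_{i+1}$ has received $N$ jobs. Hence $k$ has received $N$ jobs by time $Ng+(K-1)N(K+1)g=\tau_0$. By the first event, it has completed at most one.
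\end{proof}

\head{Loading the Seed}
Lemma~\ref{lem:seeded} needs a seed proportional to the scale, while Lemma~\ref{lem:ignite} provides one of constant size. We bridge the gap by running the plan itself at smaller scales.

\begin{lemma}\label{lem:load}
The task $(q,\tau,v,q')$ is realizable.
\end{lemma}
\begin{proof}
Choose an $E$-class $k^*$ with $q'_{k^*}>0$, and put $\Lambda=4/q'_{k^*}$.

\emph{Rounds.} A \emph{round at level $m$} starts in a state with $Q\ge\Lambda mq+me_k$ for some $E$-class $k$. It realizes the task $(q+e_k/\Lambda,\tau,v,q')$ of Lemma~\ref{lem:seeded} at scale $\Lambda m$, with accuracy $\min(1/2,\tau)$. The round takes time at most $2\tau\Lambda m$. It \emph{succeeds} if it ends with $Q_{k^*}\ge2m$. By \eqref{eq:real}, its failure probability is bounded by a function $p(m)$ that is $O(m^{-j})$ for every $j$, uniformly in the state and in $k$. Fix an integer $L$ with $\sum_{i\ge0}p(2^iL)\le1/2$, and take $\tau_0$ and $p_0$ from Lemma~\ref{lem:ignite} for this $L$.

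\emph{The procedure.} Let $\eps$ be the required accuracy and $n$ the scale, which we may assume to be large. Let $\kappa\in(0,1/(2\Lambda)]$ be a small constant, fixed below. Call a state \emph{stocked} if $Q\ge nq/2$. Lemma~\ref{lem:ignite} applies to every stocked state. Moreover, $q$ vanishes on the $E$-classes. So a round at a level $m\le\kappa n$ can start in any stocked state in which some $E$-class holds at least $m$ jobs.

An \emph{attempt} runs the policy of Lemma~\ref{lem:ignite} for time $\tau_0$. If this produces $L$ jobs in an $E$-class, the attempt continues with rounds at the levels $L,2L,4L,\dots$ that are below $\sqrt n$, and stops at the first failure. The attempt succeeds if it gets through all these rounds. We make attempts until one succeeds, but at most $\lceil n^{1/4}\rceil$ of them. After a successful attempt we keep doubling the level, with one round at each level below $\kappa n$. We \emph{abandon} the procedure if an attempt or a round is due to start in a state that is not stocked. If the procedure is abandoned or fails, we declare the stopping time at once.

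\emph{Duration.} An attempt takes time at most $\tau_0+4\tau\Lambda\sqrt n$. The later rounds together take time at most $4\tau\Lambda\kappa n$. So for large $n$ the procedure lasts at most $5\tau\Lambda\kappa n$. By Lemma~\ref{lem:noise}(c), w.o.p.\ no queue falls by more than $C_1\kappa n$ during this time, where $C_1=5\tau\Lambda C_0+1$. Since $Q(0)\ge nq$ and queues are nonnegative, w.o.p.
\begin{equation}\label{eq:stock}
Q\ \ge\ (1-C_2\kappa)\,nq\qquad\text{throughout the procedure.}
\end{equation}
Here $C_2$ is $C_1$ divided by the least positive entry of $q$, or $0$ if $q=0$. It does not depend on $\kappa$. We require $C_2\kappa\le1/2$, so that w.o.p.\ the procedure is not abandoned.

\emph{Success.} Given the past, each attempt either succeeds or leads to abandonment with probability at least $p_0/2$. So the probability that all attempts fail without abandonment is at most $(1-p_0/2)^{n^{1/4}}$. There are $O(\log n)$ later rounds, all at levels at least $\sqrt n$, so w.o.p.\ none of them fails. Hence w.o.p.\ the procedure ends with $Q_{k^*}\ge\kappa n$. Together with \eqref{eq:stock} and $q_{k^*}=0$, this gives
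\[
Q\ \ge\ n'\,(q+\kappa e_{k^*}),\qquad\text{where } n'=(1-C_2\kappa)n .
\]

Finally, realize the task $(q+\kappa e_{k^*},\tau,v,q')$ of Lemma~\ref{lem:seeded} at scale $n'$, with accuracy $\eps/2$. The procedure has added at most $5\tau\Lambda\kappa n$ to the time, and the scale has shrunk by the factor $1-C_2\kappa$. For $\kappa$ small enough, the whole policy has accuracy $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Let $(x,y)$ be an $E$-plan on $[a,b]$ with $a<b$. If $x_E$ has no zero, apply Lemma~\ref{lem:positive}. Otherwise let $t^*$ be its last zero.

If $t^*>a$, put $u=(y(t^*)-y(a))/(t^*-a)$. Integrating \eqref{eq:plan} gives $x(t^*)\le x(a)+(t^*-a)(\alpha-Ru)$. Every station $\sigma$ has $\sum_{k\in\sigma}u_k\le1$, with equality if $\sigma\notin E$, and $x(t^*)$ vanishes on the stations in $E$. By Lemma~\ref{lem:line}, the restriction of the plan to $[a,t^*]$ is realizable. This also settles the base case $E=\emptyset$, in which $t^*=b$.

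If $t^*<b$, the restriction to $[t^*,b]$ satisfies \eqref{eq:emerge} after a shift of time, so it is realizable by Lemma~\ref{lem:load}. Lemma~\ref{lem:compose} joins the two parts and completes the induction.
\end{proof}

\end{document}
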